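\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\dg}{\dot\gamma}\newcommand{\hg}{\hat\gamma}
\newcommand{\sS}{\mathsf S}\newcommand{\se}{\mathsf e}\newcommand{\Up}{\Upsilon}
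\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Learning Drifting Parameters in Hidden Markov Models:\\ Optimality of the Robust Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a finite-state Markov chain observed in white noise, whose rate and observation matrices drift in an unknown way. Allan proposed to filter such a system by minimizing a penalized likelihood over parameter paths. We prove that this method learns, and does so optimally. For regularly identifiable families of irreducible models, the global minimizer tracks the parameter and the true posterior uniformly in time and at the minimax rate, even if the parameter reacts to the past of the signal and the observations. When the drift is slow, the value function converges to the quadratic form of a Kalman--Bucy filter, which calibrates its sublevel sets as confidence sets. When the parameter is an It\^o process, the robust filter with a data-driven penalty agrees to leading order with the Bayesian filter that knows the law of this process.
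\end{abstract}

\section{Introduction}

A filter estimates a hidden signal $X$ from a noisy observation $Y$, and needs a model in order to do so. If $X$ is a finite-state Markov chain and the noise is white, the model consists of a rate matrix and an observation matrix, and the solution is the Wonham filter \cite{Wonham}. In applications these matrices are seldom known, and over long periods they drift. The Bayesian remedy is to filter them as well. This calls for a stochastic model of the drift, which may be harder to justify than the model we started with.

Allan \cite{Allan}, building on Cohen \cite{Cohen17,Cohen20} and Allan and Cohen \cite{AC19,AC20}, proposed a method that needs no such model. Each candidate path of parameters is charged its negative log-likelihood plus a penalty on its speed. The least charge among paths that arrive at the posterior $x$ and the parameter $a$ at time $t$ defines a value function $\kappa(t,x,a)$. Its minimum point $(\hat x_t,\hg_t)$ is the robust filter, and its sublevel sets describe the remaining uncertainty. Allan showed that $\kappa$ solves a rough Hamilton--Jacobi equation and is continuous in the data. The purpose of the construction, however, is to learn, and on this point the evidence in \cite{Allan} consists of two simulations. Does the minimum point stay near the truth? What do the values of $\kappa$ mean statistically? How much is lost by doing without a stochastic model?

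We answer these questions for a compact parameter set and the speed penalty $\frac12\ell^2\dg^\top\Sigma^{-1}\dg$, in which $\ell$ acts as the memory of the filter. First, Theorem~\ref{thm:learn} bounds the errors of $\hg_t$ and $\hat x_t$, at every time $t\ge2\ell$, by a constant times
\[
\ell^{-1/2}+\big(\text{movement of the true parameter over the last $O(\ell)$ units of time}\big).
\]
The true parameter may be any predictable process, so it may jump, or be chosen by an adversary who sees the signal. No initial guess is needed, and the likelihood may have many local maxima. The bound gives minimax rates over H\"older classes (Corollary~\ref{cor:minimax}).

Second, when the drift is slow, the rescaled value function converges to an explicit quadratic form (Theorem~\ref{thm:KB}). This yields a central limit theorem and a Wilks theorem, in which the usual factor $2$ becomes $4$.

Third, nothing is lost to leading order (Theorem~\ref{thm:bayes}). If the parameter is a slow It\^o process with unknown, possibly path-dependent coefficients, then the robust filter, with $\Sigma$ estimated from the data, differs from the exact Bayesian filter by an amount negligible against the error of either.

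For constant parameters, likelihood theory in hidden Markov models goes back to Leroux \cite{Leroux} and Bickel, Ritov and Ryd\'en \cite{BRR}. The closest result in continuous time is that of Chigansky \cite{Chig}, whose main theorem treats a scalar parameter in a chain with strictly positive rates and leaves identifiability to be checked case by case. We need only irreducibility, and we verify identifiability for a general class in Proposition~\ref{prop:ident}. Efficient adaptive filters for constant parameters in linear systems were built by Kutoyants \cite{Kut}. Recursive gradient methods \cite{Tadic,SP} are known to approach stationary points of the likelihood.

For moving parameters, it is an old idea that a good tracker should resemble a Kalman filter driven by the score. See Benveniste, M\'etivier and Priouret \cite{BMP} for stochastic approximation near a stable equilibrium, Picard \cite{Picard} for diffusions in small noise, and Beutner, Lin and Lucas \cite{BLL} and Livieri and Palmari \cite{LP} for observation-driven filters. We know of no earlier result giving a global guarantee, or equivalence with the Bayesian filter, for drifting parameters behind a hidden chain.

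The difficulty is that $\hg_t$ is the endpoint of the minimizer of a random nonconvex functional over an arbitrarily long interval, as in Mortensen's estimator \cite{Mort}. Bounds on the average error of a penalized estimator do not control this endpoint. We use two tools. The first is a pathwise maximum principle that compares the likelihood of any moving parameter with the likelihoods of constant ones (Lemma~\ref{lem:compare}). The second is a localization in time that adapts Widman's hole-filling argument \cite{Widman} from elliptic regularity theory (Proposition~\ref{prop:local}). The supporting filter estimates use Birkhoff's contraction, as in Atar and Zeitouni \cite{AZ}, and ideas of Le Gland and M\'evel \cite{LM} and Chigansky and van Handel \cite{CvH}.

Section~\ref{sec:prelim} introduces the model and states these estimates, whose proofs are in the appendix. Section~\ref{sec:robust} defines the robust filter and proves the comparison. Sections~\ref{sec:learn}, \ref{sec:KB} and \ref{sec:bayes} contain the three theorems, and Section~\ref{sec:end} discusses their limits.

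\section{Filtering preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\overline S^m$ for the closed probability simplex in $\R^m$, and $\bar x$ for its centre. We put $|y|_Q^2=y^\top Qy$, and let $\cP_M$ be the set of symmetric $k\times k$ matrices with spectrum in $[1/M,M]$. The symbols $\nabla$, $\partial^\alpha$ and $C^q$ refer to the parameter, and $\|\cdot\|_p$ is the norm of $L^p(\P)$.

Constants $c,C>0$ may depend on the family of models, on the initial penalty $g$, on $M$ and on the exponents in use. They never depend on times, on $\ell$ or on the true parameter. A family of random variables is \emph{tame} if, for every $p<\infty$, its $L^p$ norms are bounded by such a constant.

For positive vectors let $d_H(x,x')=\osc_i\log(x^i/x'^i)$, where $\osc=\max-\min$. On the simplex, $|x-x'|\le2d_H(x,x')$. By Birkhoff's theorem \cite{Birk}, if all entries of $U$ lie in $[u_0,u_1]$ with $u_0>0$, then
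\begin{equation}\label{eq:birk}
d_H(Ux,Ux')\le(1-u_0/u_1)\,d_H(x,x').
\end{equation}

\subsection{The model}

\begin{assumption}\label{ass:model}
The set $\Theta\subset\R^k$ is compact and convex with nonempty interior. The maps $a\mapsto A(a)\in\R^{m\times m}$ and $a\mapsto h(a)\in\R^{m\times d}$ are smooth near $\Theta$. For $a\in\Theta$, $A(a)$ is an irreducible rate matrix, with columns summing to zero, and the positions of its zero entries do not depend on $a$.
\end{assumption}

This assumption is always in force. We write $h_i(a)\in\R^d$ for the rows of $h(a)$. A \emph{model} consists of a filtration $(\cF_t)$, a predictable $\Theta$-valued process $\theta$, a Brownian motion $B$, and an adapted c\`adl\`ag process $X$ with values in the standard basis of $\R^m$, such that $X_t-\int_0^tA(\theta_r)X_r\,dr$ is a martingale. The law of $X_0$ is arbitrary. We observe
\[
Y_t=\int_0^th(\theta_r)^\top X_r\,dr+B_t,
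\]
which generates the filtration $(\cY_t)$. The recent movement of the parameter is measured by
\[
\omega^\theta_q(t,u)=\sup_{(t-u)^+\le r\le t}\|\theta_r-\theta_t\|_q.
\]

The \emph{oracle filter} $\pi^\theta$ starts from the law of $X_0$ and solves the Wonham equation
\begin{equation}\label{eq:wonham}
d\pi^\theta=A(\theta)\pi^\theta dt+\big(\diag\pi^\theta-\pi^\theta\pi^{\theta\top}\big)h(\theta)(dY-z^\theta dt),\qquad z^\theta=h(\theta)^\top\pi^\theta.
\end{equation}
For deterministic $\theta$ we write $\P^\theta$ for the law of $(X,Y)$. Then $\pi^\theta_t=\E[X_t|\cY_t]$, and $V=Y-\int z^\theta dt$ is a Brownian motion. For a common initial law, Girsanov's theorem bounds the relative entropy on $[0,t]$:
\begin{equation}\label{eq:ent}
\operatorname{Ent}(\P^{\theta'}|\P^\theta)\le C\int_0^t|\theta'_r-\theta_r|^2dr.
\end{equation}

Given a candidate $\gamma\in H^1([0,t];\Theta)$ and $x_0\in\overline S^m$, we solve the Zakai equation pathwise, following Clark \cite{Clark}:
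\begin{equation}\label{eq:clark}
\frac d{dr}\big(e^{-\mathsf y^i_r}\rho^i_r\big)=e^{-\mathsf y^i_r}(A(\gamma_r)\rho_r)^i,\qquad
\mathsf y^i_r=\int_0^rh_i(\gamma)\cdot dY-\frac12\int_0^r|h_i(\gamma)|^2du,
\end{equation}
with $\rho_0=x_0$. Integrals of absolutely continuous paths against continuous ones are defined by parts. The likelihood is $L_r(\gamma,x_0)=\sum_i\rho^i_r$, and the associated filter is $x_r=\rho_r/L_r$.

\subsection{Filters with frozen parameters}

For $\gamma\equiv a$ and $x_0=\bar x$ we denote the filter by $\pi_t(a)$ and the log-likelihood by $\Lambda_t(a)$. With $z_t(a)=h(a)^\top\pi_t(a)$,
\begin{equation}\label{eq:Lambda}
d\Lambda_t(a)=z_t(a)\cdot dY_t-\tfrac12|z_t(a)|^2dt.
\end{equation}
These fields are smooth in $a$, and \eqref{eq:Lambda} may be differentiated in $a$. A \emph{filter statistic} $F_r$ is a fixed polynomial in $X_r$ and finitely many of the $\partial^\alpha\pi_r(a)$, for some $a\in\Theta$. Estimates for it are uniform in $a$ and over bounded sets of coefficients.

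\begin{proposition}\label{prop:frozen}
The following hold in every model, for $p\ge2$.
\begin{enumerate}[(i)]
\item For each $q$, $\max_i\|\log\pi^i_t\|_{C^q}$ is tame. In particular so is $G_t:=1+\max_i\|\log\pi_t^i\|_{C^2}$.
\item If $\pi^{\theta'}$ solves \eqref{eq:wonham} with any predictable $\theta'$ and any initial law, then
\[
\|\pi^{\theta'}_t-\pi_t(\theta'_t)\|_p\le Ce^{-ct}+C\int_0^\infty e^{-cu}\omega^{\theta'}_{2p}(t,u)\,du.
\]
\item For each filter statistic there is a Lipschitz function $\bar F$ on $\Theta$ such that $|\E F_r-\bar F(b)|\le Ce^{-c(r-s)}$ whenever $\theta$ equals the constant $b$ on $(s,r]$. Moreover, for any $\theta$, any $\cF_s$-measurable $b\in\Theta$ and any deterministic weight $|\psi|\le1$,
\[
\Big\|\int_s^{s'}\psi_r\big(F_r-\bar F(b)\big)dr\Big\|_p\le C\sqrt{s'-s}+C(s'-s)\sup_{s\le r\le s'}\|\theta_r-b\|_{2p}.
\]
\end{enumerate}
\end{proposition}

By part (iii), the following limits as $r\to\infty$ exist:
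\begin{gather*}
\bar\Lambda(b,a)=\lim\E^b\big[z_r(a)\cdot h(b)^\top X_r-\tfrac12|z_r(a)|^2\big],\\
I(b)=\lim\E^b\big[\nabla z_r(b)^\top\nabla z_r(b)\big],\qquad J(b)=\lim\E^b\big[\nabla\pi_r(b)^\top\nabla\pi_r(b)\big].
\end{gather*}
The first converges with all its derivatives in $a$, and $b\mapsto\bar\Lambda(b,\cdot)$ is Lipschitz into each $C^q$. Starting $X$ from $\bar x$ gives $\E^b[X_r|\cY_r]=\pi_r(b)$, so
\[
K(b,a):=\bar\Lambda(b,b)-\bar\Lambda(b,a)=\lim\tfrac12\E^b|z_r(a)-z_r(b)|^2.
\]
This is the relative entropy rate. At $a=b$ its gradient in $a$ vanishes and its Hessian is the Fisher information $I(b)$. In particular $I$ is Lipschitz.

\begin{corollary}\label{cor:fluct}
For $p>\max(2,k)$ and $s<s'$,
\[
\Big\|\sup_{r\in[s,s']}\big\|\Lambda_r-\Lambda_s-(r-s)\bar\Lambda(\theta_s,\cdot)\big\|_{C^2}\Big\|_p\le C\sqrt{s'-s}+C(s'-s)\sup_{r\in[s,s']}\|\theta_r-\theta_s\|_{2p}.
\]
\end{corollary}

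\begin{proof}
By \eqref{eq:Lambda}, the field inside the norm equals
\[
\int_s^rz\cdot dB+\int_s^rz\cdot(h(\theta_u)-h(\theta_s))^\top X_u\,du+\int_s^r\big(z\cdot h(\theta_s)^\top X_u-\tfrac12|z|^2-\bar\Lambda(\theta_s,\cdot)\big)du.
\]
Fix $a$ and a derivative of order at most three. The first two terms obey the bound by the Burkholder--Davis--Gundy and H\"older inequalities. The third is a combination, with bounded $\cF_s$-measurable coefficients, of integrals covered by Proposition~\ref{prop:frozen}(iii). That estimate holds on every subinterval, so Kolmogorov's criterion bounds the supremum over $r$. Integrate the $p$th powers over $a$ and use the embedding $W^{3,p}\subset C^2$.
\end{proof}

\section{The robust filter}\label{sec:robust}

\subsection{The penalty function}

Let $g\colon\overline S^m\times\Theta\to[0,\infty]$ be lower semicontinuous, with $g(\bar x,\cdot)$ bounded. For $\ell\ge1$ and positive definite $\Sigma$, set
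\begin{align*}
\beta_t(\gamma,x_0)&=g(x_0,\gamma_0)+\frac{\ell^2}2\int_0^t|\dg_r|^2_{\Sigma^{-1}}dr-\log L_t(\gamma,x_0),\\
\kappa(t,x,a)&=\inf\{\beta_t(\gamma,x_0):x_t=x,\ \gamma_t=a\}-\inf\beta_t,\qquad v(t,a)=\inf_x\kappa(t,x,a).
\end{align*}
This is the normalized value function of \cite{Allan}, for a quadratic speed penalty and with the parameter confined to $\Theta$. Indeed, for Lipschitz $\gamma$ the rough-integral formula for $\log L_t$ used there agrees with \eqref{eq:clark} when $Y$ is smooth, and both are continuous in the rough path metric. We admit $H^1$ paths so that infima are attained. Attainment follows from the direct method, since Lemma~\ref{lem:compare} shows that $\log L_t$ grows at most linearly in $\int|\dg|$. The \emph{robust filter} $(\hat x_t,\hg_t)$ is any measurable choice of a zero of $\kappa(t,\cdot,\cdot)$.

\subsection{Identifiability}

\begin{assumption}\label{ass:ident}
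There is $c_0>0$ such that $K(b,a)\ge c_0|a-b|^2$ for all $a,b\in\Theta$.
\end{assumption}

This says that distinct parameters are distinguishable and that the Fisher information is nonsingular. It does not ask $K(b,\cdot)$ to be convex or to have only one local minimum. The following criterion is proved in the appendix.

\begin{proposition}\label{prop:ident}
Suppose that the rows of $h(a)$ are pairwise distinct for each $a\in\Theta$, that $a\mapsto(A(a),h(a))$ is an immersion, and that no two parameters give the same pair up to a relabelling of the states. Then Assumption~\ref{ass:ident} holds.
\end{proposition}

Thus all the nonzero rates and all the drift levels may be unknown at once. Both numerical examples of \cite{Allan} satisfy the criterion on compact parameter intervals. From Section~\ref{sec:learn} on, Assumption~\ref{ass:ident} is in force.

\subsection{A pathwise comparison}

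For an $H^1$ path $\gamma$ we define
\[
\int_s^t\Lambda(dr,\gamma_r):=\Lambda_t(\gamma_t)-\Lambda_s(\gamma_s)-\int_s^t\nabla\Lambda_r(\gamma_r)\dg_r\,dr,
\]
and likewise for other fields. This adds up the increments of the frozen log-likelihoods along $\gamma$. Put $\Delta_r=d_H(x_r,\pi_r(\gamma_r))$.

\begin{lemma}\label{lem:compare}
Almost surely, the following hold for all $(\gamma,x_0)$.
\begin{enumerate}[(i)]
\item For $s\le t$,
\[
\Big|\log L_t-\log L_s-\int_s^t\Lambda(dr,\gamma_r)\Big|\le\Delta_s+\int_s^tG_r|\dg_r|\,dr.
\]
\item For $s\ge\ell\ge1$ we have $\Delta_s\le\Gamma_s\big(\ell^{-1}+\|\dg\|_{L^2[s-\ell,s]}\big)$, where $\Gamma_s$ is tame and does not depend on $(\gamma,x_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho_r(a)=e^{\Lambda_r(a)}\pi_r(a)$, and define
\[
w^i_r=\frac{\rho^i_r}{\pi^i_r(\gamma_r)}\exp\Big(-\int_0^r\Lambda(du,\gamma_u)\Big)=\frac{\rho^i_r}{\rho^i_r(\gamma_r)}\exp\Big(\int_0^r\nabla\Lambda_u(\gamma_u)\dg_u\,du\Big).
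\]
By \eqref{eq:clark}, $\log\rho^i_r(a)-h_i(a)\cdot Y_r$ is $C^1$ in $(r,a)$, with time derivative $(A\pi)^i/\pi^i-\frac12|h_i|^2$. Hence $e^{-\mathsf y^i_r}\rho^i_r(\gamma_r)$ is absolutely continuous, with logarithmic derivative $(A\pi)^i/\pi^i+\nabla\log\rho^i_r(\gamma_r)\dg_r$. Here $A$ and $\pi$ are evaluated at $\gamma_r$. The rough terms therefore cancel in $w$, and
\begin{equation}\label{eq:w}
\dot w^i=\sum_{j\ne i}Q_{ij}(w^j-w^i)-w^i\,\nabla\log\pi^i_r(\gamma_r)\dg_r,\qquad Q_{ij}=A_{ij}(\gamma_r)\frac{\pi^j_r(\gamma_r)}{\pi^i_r(\gamma_r)}\ge0.
\end{equation}
Let $\mathsf P_{s,t}$ be the propagator of \eqref{eq:w} without its last term. It is a stochastic matrix, and the comparison principle for cooperative systems gives, componentwise,
\begin{equation}\label{eq:maxp}
e^{-\int_s^tG|\dg|}\,\mathsf P_{s,t}w_s\le w_t\le e^{\int_s^tG|\dg|}\,\mathsf P_{s,t}w_s.
\end{equation}
Now $L_r\exp(-\int_0^r\Lambda(du,\gamma_u))=\sum_i\pi^i_r(\gamma_r)w^i_r$ is an average of the entries of $w_r$, and $\Delta_r=\osc\log w_r$. This proves (i). Part (ii) is deduced from \eqref{eq:maxp} in the appendix.
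\end{proof}

\section{Learning uniformly in time}\label{sec:learn}

\subsection{An oracle inequality}

\begin{theorem}\label{thm:learn}
Fix $M\ge1$ and $p\ge2$, and let $q=4p+2k$. In any model, for $\ell\ge1$ and $t\ge2\ell$, put
\[
\mathcal R=\ell^{-1/2}+\int_0^\infty e^{-cu}\,\omega^\theta_q(t,\ell u)\,du.
\]
There is a random variable $\xi\ge1$ with $\|\xi\|_{2p}\le C\sqrt\ell\,\mathcal R$ such that, almost surely, for all $\Sigma\in\cP_M$ and all $(x,a)$,
\begin{gather}
c\,\ell|a-\theta_t|^2-\xi^2\le v(t,a)\le C\ell|a-\theta_t|^2+\xi^2,\label{eq:parab}\\
|x-\pi_t(a)|\le C\ell^{-1}\Gamma_t\big(\xi+\kappa(t,x,a)^{1/2}\big).\label{eq:slave}
\end{gather}
Consequently, for any $\cP_M$-valued $\Sigma$, which may depend on the data,
\begin{equation}\label{eq:oracle}
\|\hg_t-\theta_t\|_p+\|\hat x_t-\pi^\theta_t\|_p\le C\mathcal R.
\end{equation}
\end{theorem}

For example, if $\theta$ has been constant since its last jump at a fixed time $t_*$, the error is at most $C(\ell^{-1/2}+e^{-c(t-t_*)/\ell})$, whatever happened before. By \eqref{eq:parab}, the set $\{a:v(t,a)\le\lambda\}$ contains $\theta_t$ as soon as $\lambda\ge\xi^2$, and then has diameter at most $C\sqrt{\lambda/\ell}$.

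\subsection{Localization}

Put $b=\theta_t$ and $N=\lfloor t/\ell\rfloor\ge2$. We cut $[0,t]$ into blocks $T_j=[t_{j+1},t_j]$, $0\le j<N$, where $t_j=t(1-j/N)$. They are numbered backwards from the present and have length in $[\ell,2\ell)$. Define
\begin{align*}
\cE_j(\gamma)&=\int_{T_j}\big(|\gamma_r-b|^2+\ell^2|\dg_r|^2\big)dr,\\
\cA_j(\gamma)&=\frac{\ell^2}2\int_{T_j}|\dg_r|^2_{\Sigma^{-1}}dr-\int_{T_j}\Lambda(dr,\gamma_r)+\int_{T_j}\Lambda(dr,b).
\end{align*}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sob}
\sup_{T_j}|\gamma-b|+\int_{T_j}|\dg|\le C\ell^{-1/2}\cE_j(\gamma)^{1/2}.
\end{equation}
For $r\in T_j$ let $W_r(a)=\int_{t_{j+1}}^r\big(d\Lambda_u(a)-d\Lambda_u(b)+K(b,a)\,du\big)$. All the randomness in the block is summarized by
\[
\zeta_j=1+\Gamma_{t_j}+\Big(\ell^{-1}\int_{T_j}G_r^2\,dr\Big)^{1/2}+\ell^{-1/2}\sup_{r\in T_j}\|W_r\|_{C^2}.
\]
Apply Corollary~\ref{cor:fluct} on $T_j$, and replace $\bar\Lambda(\theta_{t_{j+1}},\cdot)$ by $\bar\Lambda(b,\cdot)$ using Lipschitz continuity. This gives
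\begin{equation}\label{eq:zeta}
\|\zeta_j\|_{2p+k}\le C\big(1+\sqrt\ell\,\omega^\theta_q(t,2(j+1)\ell)\big).
\end{equation}
The rest of the localization is deterministic. We set $\cE_j=\zeta_j=0$ for $j\ge N$.

\begin{lemma}\label{lem:block}
For all $\gamma$ and $\Sigma\in\cP_M$,
\begin{equation}\label{eq:block}
c\,\cE_j(\gamma)-C\zeta_j^2\le\cA_j(\gamma)\le C\cE_j(\gamma)+C\zeta_j^2.
\end{equation}
If $\gamma'=\gamma$ on $[0,t_n]$, where $1\le n<N$, and $\beta_t(\gamma,x_0)<\infty$, then
\begin{equation}\label{eq:surgery}
\Big|\beta_t(\gamma',x_0)-\beta_t(\gamma,x_0)-\sum_{j<n}\big(\cA_j(\gamma')-\cA_j(\gamma)\big)\Big|\le\frac C{\sqrt\ell}\sum_{j\le n}\zeta_j\big(1+\cE_j(\gamma)+\cE_j(\gamma')\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $W$,
\begin{equation}\label{eq:Aj}
\cA_j(\gamma)=\int_{T_j}\Big(\frac{\ell^2}2|\dg|^2_{\Sigma^{-1}}+K(b,\gamma)\Big)dr-W_{t_j}(\gamma_{t_j})+\int_{T_j}\nabla W_r(\gamma_r)\dg_r\,dr.
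\end{equation}
The first term is comparable to $\cE_j(\gamma)$, by Assumption~\ref{ass:ident}. Since $W_r(b)=0$, \eqref{eq:sob} bounds the other two by $C\zeta_j\cE_j(\gamma)^{1/2}$. This proves \eqref{eq:block}.

For \eqref{eq:surgery}, apply Lemma~\ref{lem:compare}(i) on $[t_n,t]$ to both paths. They have the same $L_{t_n}$ and $\Delta_{t_n}$. Then use $\Delta_{t_n}\le\ell^{-1}\zeta_n(1+\cE_n^{1/2})$ and $\int_{T_j}G|\dg|\le\ell^{-1/2}\zeta_j\cE_j^{1/2}$.
\end{proof}

\begin{proposition}\label{prop:local}
If $\beta_t(\gamma,x_0)\le\inf\beta_t+\lambda$, then for every $n\ge1$,
\[
E_n:=\sum_{j<n}\cE_j(\gamma)\le C\lambda+C\sum_{j\ge0}e^{-c(j-n)^+}\zeta_j^2.
\]
\end{proposition}

\begin{proof}
Write $Z_n=\sum_{j<n}\zeta_j^2$.

\textbf{Step 1.} We compare $(\gamma,x_0)$ with the constant path $b$ started from $\bar x$. Since $x_0\le m\bar x$, we have $L_t(\gamma,x_0)\le mL_t(\gamma,\bar x)$. Lemma~\ref{lem:compare}(i) applies to $(\gamma,\bar x)$ with $\Delta_0=0$, and yields
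\[
\sum_{j<N}\cA_j(\gamma)\le\lambda+g(\bar x,b)+\log m+\sum_{j<N}\zeta_j\cE_j(\gamma)^{1/2}.
\]
By \eqref{eq:block} and Young's inequality, $E_N\le C(\lambda+Z_N)$.

\textbf{Step 2.} Let $n\le N-2$. Define $\gamma'=b+\psi(\gamma-b)$, where $\psi$ equals $1$ up to time $t_{n+1}$, equals $0$ from time $t_n$ on, and is linear in between. This path lies in $\Theta$ by convexity. We have $\cA_j(\gamma')=\cE_j(\gamma')=0$ for $j<n$, and $\cE_n(\gamma')\le C\cE_n(\gamma)$. Since $\beta_t(\gamma,x_0)\le\beta_t(\gamma',x_0)+\lambda$, Lemma~\ref{lem:block} and Young's inequality give
\[
E_n\le C_1\big(\cE_n(\gamma)+\cE_{n+1}(\gamma)\big)+C_1(\lambda+Z_{n+2}).
\]
Adding $C_1E_n$ to both sides, we obtain
\begin{equation}\label{eq:hole}
E_n\le\eta E_{n+2}+C(\lambda+Z_{n+2}),\qquad\eta=\frac{C_1}{C_1+1}<1.
\end{equation}

\textbf{Step 3.} By Step 1, \eqref{eq:hole} also holds for $n\ge N-1$. The sequence $(E_n)$ is bounded, so iteration gives $E_n\le C\sum_{i\ge0}\eta^i(\lambda+Z_{n+2i+2})$. The coefficient of $\zeta_j^2$ in this sum is at most $C\eta^{(j-n)^+/2}$.
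\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
Take $\xi=C\sum_je^{-cj}\zeta_j$, with $c$ small and $C$ large. Its moment bound follows from \eqref{eq:zeta}, since $\omega^\theta_q(t,\cdot)$ is nondecreasing.

A pair $(\gamma,x_0)$ attaining $\kappa(t,x,a)=\lambda$ has $E_2\le C\lambda+c\,\xi^2$, by Proposition~\ref{prop:local}. Together with \eqref{eq:sob}, this gives the lower bound in \eqref{eq:parab}. Together with Lemma~\ref{lem:compare}(ii), it gives \eqref{eq:slave}.

For the upper bound, take a global minimizer $\gamma$. On $T_0$ replace it by $\gamma'=\gamma+\psi(a-\gamma)$, where $\psi$ rises linearly from $0$ to $1$. Then $\cE_0(\gamma')\le C\cE_0(\gamma)+C\ell|a-b|^2$, and Lemma~\ref{lem:block} with $n=1$ applies.

Finally, $v(t,\hg_t)=0$ gives $|\hg_t-b|\le C\ell^{-1/2}\xi$. Hence
\[
|\hat x_t-\pi^\theta_t|\le C\ell^{-1}\Gamma_t\xi+CG_t\ell^{-1/2}\xi+|\pi_t(\theta_t)-\pi^\theta_t|,
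\]
and \eqref{eq:oracle} follows from H\"older's inequality and Proposition~\ref{prop:frozen}(ii).
\end{proof}

\subsection{Minimax rates}

\begin{corollary}\label{cor:minimax}
Fix $\delta\in(0,1]$. Consider the deterministic paths with $|\theta_r-\theta_{r'}|\le\varepsilon|r-r'|^\delta$, and take $\ell=\varepsilon^{-2/(2\delta+1)}$. For all small $\varepsilon$ and all $t\ge2\ell$,
\[
\sup_\theta\E^\theta\big[|\hg_t-\theta_t|^2+|\hat x_t-\pi^\theta_t|^2\big]\le C\varepsilon^{2/(2\delta+1)}.
\]
Every $\cY_t$-measurable estimator of $\theta_t$ has maximal quadratic risk at least $c\,\varepsilon^{2/(2\delta+1)}$. The same is true for $\pi^\theta_t$, provided that $J(b)\neq0$ at some interior point $b$.
\end{corollary}

\begin{proof}
The upper bound is \eqref{eq:oracle}. For the lower bounds, compare $\theta\equiv b$ with
\[
\theta'_r=b+\eta\ell^{-1/2}(1-|t-r|/\ell)^+w,\qquad|w|=1,\quad0<\eta\le1.
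\]
Both paths are in the class. By \eqref{eq:ent} and Pinsker's inequality, their laws are within $C\eta$ in total variation. Since $|\theta'_t-\theta_t|=\eta\ell^{-1/2}$, the first bound follows on fixing a small $\eta$.

For the second, choose $w$ with $w^\top J(b)w>0$. Under $\P^b$, Proposition~\ref{prop:frozen} gives
\[
\pi^{\theta'}_t-\pi^\theta_t=\eta\ell^{-1/2}\nabla\pi_t(b)w+O_{L^2}(\ell^{-1}).
\]
By the Paley--Zygmund inequality there is $c_1>0$, independent of $\eta$, such that for large $\ell$ the two filters differ by at least $c_1\eta\ell^{-1/2}$ on an event in $\cY_t$ of probability at least $c_1$. Fix $\eta$ with $C\eta\le c_1/2$. The minimum of the two laws then gives this event mass at least $c_1/2$, and on it any estimator is far from one of the two filters.
\end{proof}

\section{A Kalman--Bucy limit}\label{sec:KB}

\subsection{The limiting value function}

\begin{definition}
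A deterministic path $\theta$ is \emph{$M$-slow} at $(t,\ell)$ if
\[
|\theta_r-\theta_{r'}|\le\frac M{\sqrt\ell}\Big(1+\frac{t-r}\ell\Big)\Big(\frac{r'-r}\ell\Big)^{1/4}\qquad\text{for }0\le r\le r'\le t.
\]
\end{definition}

This is the regime in which bias does not dominate noise. Throughout this section we consider sequences along which $\ell\to\infty$ and $t/\ell\to\infty$, the path $\theta$ is $M$-slow, and $b=\theta_t$ is at distance at least $1/M$ from $\partial\Theta$. As the sequence is arbitrary, convergence statements are uniform over these data.

Given positive definite matrices $I$ and $\Sigma$, let $P=P(I,\Sigma)$ be the positive definite solution of
\[
PIP=\Sigma,\qquad\text{and put }D=PI.
\]
Then $D$ is similar to $P^{1/2}IP^{1/2}$, so $|e^{-Du}|\le Ce^{-cu}$ for $I,\Sigma\in\cP_M$. With the score $\sS_r=\nabla\Lambda_r(b)^\top$, define
\[
\mu=\mu(I,\Sigma)=\ell^{-1/2}\int_0^te^{-D(t-r)/\ell}P\,d\sS_r.
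\]
Unless stated otherwise, $I=I(b)$. Thus $\mu/\sqrt\ell$ is the steady-state Kalman--Bucy filter for a Brownian motion of covariance $\Sigma/\ell^2$, with the score as its observation.

\begin{theorem}\label{thm:KB}
\begin{enumerate}[(i)]
\item For every $\varrho>0$, in probability,
\[
\sup_{\Sigma\in\cP_M}\Big(\sup_{|y|\le\varrho}\Big|v\big(t,b+y/\sqrt\ell\,\big)-\tfrac12|y-\mu|^2_{P^{-1}}\Big|+\big|\sqrt\ell(\hg_t-b)-\mu\big|\Big)\longrightarrow0.
\]
\item If $b$ and $\Sigma$ are fixed and $\sqrt\ell(\theta_{t-\ell u}-b)\to\varphi(u)$ for every $u\ge0$, then
\[
\sqrt\ell(\hg_t-\theta_t)\Longrightarrow\mathcal N\Big(\int_0^\infty De^{-Du}\varphi(u)\,du,\ \tfrac12P\Big).
\]
If $\varphi=0$, then $4v(t,\theta_t)\Rightarrow\chi^2_k$.
\end{enumerate}
\end{theorem}

When $\varphi=0$, the set $\{a:4v(t,a)\le\chi^2_{k,1-\alpha}\}$ is therefore an asymptotically exact confidence set for $\theta_t$, whatever $\Sigma$ and $g$ may be.

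\subsection{Two expansions}

Let $R\to\infty$ with $R\le\log\ell$ and $s:=t-R\ell\ge\ell$. For $|w|\le M$ define $\chi=0$ on $[0,s]$ and
\begin{equation}\label{eq:chi}
\chi_r=\ell^{-1/2}\Big(e^{-Du}-\frac uRe^{-DR}\Big)w,\qquad u=\frac{t-r}\ell\in[0,R].
\end{equation}
This path is continuous and ends at $w/\sqrt\ell$. We also write
\[
\cB(\chi,\phi)=\ell^2\int_s^t\dot\chi^\top\Sigma^{-1}d\phi+\int_s^t\chi^\top I\phi\,dr.
\]

\begin{lemma}\label{lem:quad}
Uniformly over $I,\Sigma\in\cP_M$, $|w|\le M$ and continuous $\phi$,
\begin{gather}
\cB(\chi,\phi)=\sqrt\ell\,w^\top P^{-1}\phi_t+O\big(e^{-cR}\sqrt\ell\sup\nolimits_{[s,t]}|\phi|\big),\label{eq:Bid}\\
\int_s^t\chi\cdot d\sS=w^\top P^{-1}\mu+o_\P(1).\label{eq:Sid}
\end{gather}
The supremum and the Lipschitz constant of $\mu$ on $\cP_M^2$ are $O_\P(1)$.
\end{lemma}

\begin{proof}
Let $\chi^0_r=\ell^{-1/2}e^{-D(t-r)/\ell}w$. Then $\ell\Sigma^{-1}\dot\chi^0=P^{-1}\chi^0$ and $\ell P^{-1}\dot\chi^0=I\chi^0$. Hence $\cB(\chi^0,\phi)=\ell\,[\chi^{0\top}P^{-1}\phi]_s^t$. The term at $s$ and the contribution of $\chi-\chi^0$ are of the size stated in \eqref{eq:Bid}.

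Slowness and \eqref{eq:zeta} give $\|\zeta_j\|_p\le C(1+j)^2$. On $T_j$ we have $\sS_r-\sS_{t_{j+1}}=\nabla W_r(b)^\top$, so
\[
\Big|\int_{T_j}f\cdot d\sS\Big|\le C\sqrt\ell\,\zeta_j\sup_{T_j}\big(|f|+\ell|\dot f|\big).
\]
Since $\int_0^t\chi^0\cdot d\sS=w^\top P^{-1}\mu$, the error in \eqref{eq:Sid} is at most $C\sum_je^{-c\max(j,R)}\zeta_j=o_\P(1)$. The same inequality bounds $\mu$ and its derivatives in $(I,\Sigma)$ by $C\sum_je^{-cj}\zeta_j$.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $\theta'$ be $M$-slow with $|\theta'_t-b|\le M\ell^{-1/2}$. Under $\P^\theta$, for $r\in[s,t]$,
\begin{equation}\label{eq:zlin}
\big\|z^{\theta'}_r-z_r(b)-\nabla z_r(b)(\theta'_r-b)\big\|_p\le C\ell^{-2/3}.
\end{equation}
For any deterministic $f$ with $|f|\le C\ell^{-1/2}$,
\begin{gather}
\int_s^t|\nabla z_r(b)f_r|^2dr=\int_s^t|f_r|^2_{I(b)}dr+o_\P(1),\label{eq:bracket}\\
\int_s^tf\cdot d\sS=\int_s^t(\nabla z_r(b)f_r)\cdot dV_r+\int_s^tf_r^\top I(b)(\theta_r-b)\,dr+o_\P(1).\label{eq:score}
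\end{gather}
\end{lemma}

\begin{proof}
Proposition~\ref{prop:frozen}(ii) and slowness give $\|z^{\theta'}_r-z_r(\theta'_r)\|_p\le CR\ell^{-3/4}$. Also $|\theta'_r-b|\le CR^2\ell^{-1/2}$, so Taylor's formula gives \eqref{eq:zlin}.

By Proposition~\ref{prop:frozen}(iii), the integral over $[s,t]$ of $\nabla z_r(b)^\top\nabla z_r(b)-I(b)$ against any deterministic weight of size $CR^2/\ell$ has $L^2$ norm $O(R^5\ell^{-1/2})$. This proves \eqref{eq:bracket}. For \eqref{eq:score}, differentiate \eqref{eq:Lambda} to get
\[
d\sS=\nabla z(b)^\top\big(dV+(z^\theta-z(b))\,dr\big).
\]
Insert \eqref{eq:zlin} with $\theta'=\theta$, at a cost of $O_\P(R\ell^{-1/6})$, and apply the same averaging.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KB}]
We enlarge $M$ as needed, so that $I(b)\in\cP_M$ and $2\varrho\le M$. Take $n=\min(N-1,\lfloor\frac12\log\ell\rfloor)$ and $s=t_n$, which determines $R$.

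\textbf{Step 1.} Let $|y|,|y'|\le\varrho$, and let $(\gamma,x_0)$ attain $v(t,b+y/\sqrt\ell)$. By \eqref{eq:parab} this value is $O_\P(1)$. By Proposition~\ref{prop:local}, $\sum_{j\le n}\cE_j(\gamma)=O_\P(R^5)$. These bounds, and those below, are uniform in $y$, $y'$ and $\Sigma$. In particular $\sup_{[s,t]}|\gamma-b|=O_\P(R^3\ell^{-1/2})$. If we take $w=y'-y$ in \eqref{eq:chi}, then with probability tending to one $\gamma+\chi$ lies in $\Theta$. It ends at $b+y'/\sqrt\ell$.

\textbf{Step 2.} Expand $K(b,\cdot)$ to second order and $W_r$ to first order at $b$ in \eqref{eq:Aj}. With \eqref{eq:sob}, this gives for every path $\gamma$
\[
\cA_j(\gamma)=\frac12\int_{T_j}\big(\ell^2|\dg|^2_{\Sigma^{-1}}+|\gamma-b|_I^2\big)dr-\int_{T_j}(\gamma-b)\cdot d\sS+O\big(\ell^{-1/2}(\zeta_j\cE_j+\cE_j^{3/2})\big).
\]
For our two paths, the errors here and in \eqref{eq:surgery} are $O_\P(R^C\ell^{-1/2})=o_\P(1)$. By Lemma~\ref{lem:quad},
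\begin{align*}
\beta_t(\gamma+\chi,x_0)-\beta_t(\gamma,x_0)&=\cB(\chi,\gamma-b)+\tfrac12\cB(\chi,\chi)-\int_s^t\chi\cdot d\sS+o_\P(1)\\
&=\tfrac12|y'-\mu|^2_{P^{-1}}-\tfrac12|y-\mu|^2_{P^{-1}}+o_\P(1).
\end{align*}
The left side is at least $v(t,b+y'/\sqrt\ell)-v(t,b+y/\sqrt\ell)$. Exchanging $y$ and $y'$, we conclude that $v(t,b+y/\sqrt\ell)-\frac12|y-\mu|^2_{P^{-1}}$ has oscillation $o_\P(1)$ over $|y|\le\varrho$.

Both $\mu$ and $\sqrt\ell(\hg_t-b)$ are $O_\P(1)$, so for large $\varrho$ they lie in this ball with high probability. The two functions are nonnegative, and each vanishes at one of these points. Their difference is therefore $o_\P(1)$, and evaluating it at $\sqrt\ell(\hg_t-b)$ completes the proof of (i).

\textbf{Step 3.} Combine \eqref{eq:Sid} with \eqref{eq:score} for $f=\chi$. The drift term converges to $w^\top\int_0^\infty e^{-D^\top u}I\varphi(u)\,du$, by dominated convergence. By \eqref{eq:bracket}, the bracket of the martingale term converges in probability to
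\[
\int_0^\infty|e^{-Du}w|_I^2\,du=\tfrac12w^\top P^{-1}w.
\]
The martingale central limit theorem and the identity $Pe^{-D^\top u}I=De^{-Du}$ give the stated limit for $\mu$. If $\varphi=0$, then $4v(t,b)=2|\mu|^2_{P^{-1}}+o_\P(1)\Rightarrow\chi^2_k$.
\end{proof}

\section{Comparison with the Bayesian filter}\label{sec:bayes}

We now let the parameter be random, and let it move a distance of order one over a horizon $\ell^2$.

\begin{assumption}\label{ass:ito}
The process $(\vartheta_u)_{u\in[0,1]}$ takes values in $\Theta$ and satisfies $d\vartheta=\mathsf m\,du+\sigma\,dB'$, where $B'$ is a Brownian motion in a filtration $(\cG_u)$. The coefficients are bounded and progressively measurable, and $\sigma$ is continuous. At a given time $\tau\in(0,1]$, almost surely, $\vartheta_\tau$ lies in the interior of $\Theta$ and $\sigma_\tau\sigma_\tau^\top$ is invertible.
\end{assumption}

Put $\theta_r=\vartheta_{r/\ell^2}$ and $t=\tau\ell^2$. Conditionally on $\cG_1$, let $(X,Y)$ have law $\P^\theta$. An observer who knew the law of $\vartheta$ would use the Bayesian filters
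\[
\gamma^B=\E[\theta_t\,|\,\cY_t],\qquad x^B=\E[X_t\,|\,\cY_t]=\E[\pi^\theta_t\,|\,\cY_t].
\]
These minimize the mean squared errors for $\theta_t$ and for $\pi_t^\theta$.

Our observer knows nothing of $\mathsf m$ or $\sigma$. She first runs the robust filter with $\Sigma=\mathrm{Id}$, obtaining a pilot estimate $\tilde\gamma$. With $n=\lfloor\ell^{1/4}\rfloor$ she then computes
\[
\hat\Sigma=\ell^{-2}\mathrm{Id}+\frac{\sqrt\ell}n\sum_{j<n}d_jd_j^\top,\qquad d_j=\tilde\gamma_{t-j\ell^{3/2}}-\tilde\gamma_{t-(j+1)\ell^{3/2}}.
\]
In this section $v$, $\hat x_t$ and $\hg_t$ are computed with $\Sigma=\hat\Sigma$.

\begin{theorem}\label{thm:bayes}
Let Assumption~\ref{ass:ito} hold, and put $P_\tau=P(I(\vartheta_\tau),\sigma_\tau\sigma_\tau^\top)$. As $\ell\to\infty$:
\begin{enumerate}[(i)]
\item $\sqrt\ell\,\big(|\hg_t-\gamma^B|+|\hat x_t-x^B|\big)\to0$ in probability;
\item $\ell\,\E|\gamma^B-\theta_t|^2\to\E\tr P_\tau$ and $\ell\,\E|x^B-\pi^\theta_t|^2\to\E\tr\big(J(\vartheta_\tau)P_\tau\big)$;
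\item $\sqrt\ell(\theta_t-\hg_t)$ converges in law to the mixture $\mathcal N(0,P_\tau)$, and $2v(t,\theta_t)\Rightarrow\chi^2_k$.
\end{enumerate}
\end{theorem}

By (ii), the best possible error is of order $\ell^{-1/2}$, and by (i) the robust filter differs from the optimal one by a smaller order. The proof shifts the hidden path, in the spirit of Bobrovsky and Zakai \cite{BZ} and of Le Cam's theory \cite{LeCam}.

\begin{proof}
\textbf{Step 1.} For every $p$ we have $\|\theta_r-\theta_{r'}\|_p\le C|r-r'|^{1/2}/\ell$. Theorem~\ref{thm:learn} gives $\|\tilde\gamma_r-\theta_r\|_p\le C\ell^{-1/2}$ for $2\ell\le r\le t$. Conditional expectation is a contraction, so
\begin{equation}\label{eq:Bmom}
\|\gamma^B-\theta_t\|_p\le2\|\tilde\gamma_t-\theta_t\|_p\le C\ell^{-1/2}.
\end{equation}
Replacing $\tilde\gamma$ by $\theta$ changes $\hat\Sigma$ by $O(\ell^{-1/4})$ in $L^1$. What remains is the realized covariance of $n\to\infty$ increments of $\vartheta$ over a window shrinking to $\tau$. Hence $\hat\Sigma\to\sigma_\tau\sigma_\tau^\top$ in probability.

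By Kolmogorov's criterion, the $\frac14$-H\"older seminorm of $u\mapsto\sqrt\ell\,\theta_{t-\ell u}$ on each interval $[j,j+1]$ is tame. The supremum over $j$ of these seminorms divided by $(1+j)^{1/4}$ is therefore tight. It follows that $\theta$ is $M$-slow with probability close to one for large $M$, uniformly in $\ell$. We may thus apply Section~\ref{sec:KB} conditionally on $\cG_1$. In particular $\se:=\sqrt\ell(\theta_t-\hg_t)$ is tight, and $2v(t,\theta_t)=|\se|^2_{P_\tau^{-1}}+o_\P(1)$.

\textbf{Step 2.} We make the following claim. Let $\mathsf d$ be any tight sequence of $\cY_t$-measurable vectors. In any joint limit in law of $(\mathsf d,\vartheta_\tau,\sigma_\tau,\se)$, the conditional law of $\se$ given the other variables is $\mathcal N(0,P_\tau)$.

To prove it, we first freeze the coefficients. Let $s=t-R\ell$ and $\bar\sigma=\sigma_{s/\ell^2}$. Define $\theta^\circ=\theta$ on $[0,s]$, and
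\[
\theta^\circ_r=\theta_s+\bar\sigma\big(B'_{r/\ell^2}-B'_{s/\ell^2}\big)\quad\text{on }[s,t].
\]
By the continuity of $\sigma$, we can let $R\le\log\ell$ tend to infinity so slowly that $R\ell\,\E\sup_{[s,t]}|\theta^\circ-\theta|^2\to0$. Let $\Pi$ be the projection onto $\Theta$. By \eqref{eq:ent}, generating the data from $\Pi\theta^\circ$ instead of $\theta$ changes the joint law of $\cG_1$ and $Y$ by $o(1)$ in total variation. So we may assume that the data are generated in this way, and that $\se=\sqrt\ell(\theta^\circ_t-\hg_t)$. The new path is again slow with high probability.

Put $\bar\Sigma=\bar\sigma\bar\sigma^\top$, $\bar I=I(\theta_s)$ and $\bar P=P(\bar I,\bar\Sigma)$. Theorem~\ref{thm:KB}(i), with $b=\theta_t^\circ$, and the Lipschitz bound in Lemma~\ref{lem:quad} give
\begin{equation}\label{eq:emu}
\se=-\mu(\bar I,\bar\Sigma)+o_\P(1).
\end{equation}

\textbf{Step 3.} Fix $y\in\R^k$. Let $f=f(\mathsf d,\theta_s,\bar\sigma)$ be a continuous function, with compact support in the region where $\theta_s$ is interior and $\bar\Sigma$ is invertible. Let $\mathcal O\in\cG_{s/\ell^2}$ be the event that $(\theta_s,\bar\sigma)$ lies in the projection of this support. On $\mathcal O$, define $\chi$ by \eqref{eq:chi} with the matrices $\bar I,\bar\Sigma$ and $w=\bar Py$. Off $\mathcal O$, put $\chi=0$.

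Let $\P'$ be the law under which, given $\cG_{s/\ell^2}$, the path $\theta^\circ-\chi$ has the original law of $\theta^\circ$ and the data are generated from $\Pi(\theta^\circ-\chi)$. The joint law of $\cG_{s/\ell^2}$ and $Y$ is the same under $\P'$ and $\P$. Writing $\cZ$ for the density of $\P'$ on the $\sigma$-field generated by these and $\theta^\circ$, we therefore have
\begin{equation}\label{eq:shift}
\E[f\cZ]=\E[f].
\end{equation}
By the Cameron--Martin formula and \eqref{eq:ent}, $\E[\cZ\log\cZ]\le C\,\E\int(\ell^2|\dot\chi|^2+|\chi|^2)\le C$. So $\cZ$ is uniformly integrable.

On $\mathcal O$ the projections are inactive on $[s,t]$, outside an event of vanishing probability. There, with $z'=z^{\theta^\circ-\chi}-z^{\theta^\circ}$,
\[
\log\cZ=\ell^2\int_s^t\dot\chi^\top\bar\Sigma^{-1}d\theta^\circ-\frac{\ell^2}2\int_s^t|\dot\chi|^2_{\bar\Sigma^{-1}}dr+\int_s^tz'\cdot dV-\frac12\int_s^t|z'|^2dr.
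\]
We apply Lemma~\ref{lem:lin} conditionally on $\cG_1$. By \eqref{eq:zlin} for both paths, $z'$ may be replaced by $-\nabla z(b)\chi$ at a cost of $o_\P(1)$. We then use \eqref{eq:bracket}, \eqref{eq:score} and $I(b)-\bar I=O_\P(R^2\ell^{-1/2})$ to obtain
\[
\log\cZ=\cB(\chi,\theta^\circ-b)-\tfrac12\cB(\chi,\chi)-\int_s^t\chi\cdot d\sS+o_\P(1),
\]
where $\cB$ is formed with $\bar I$ and $\bar\Sigma$. Since $\theta^\circ_t=b$, Lemma~\ref{lem:quad} and \eqref{eq:emu} give
\[
\log\cZ=y\cdot\se-\tfrac12y^\top\bar Py+o_\P(1)\quad\text{on }\mathcal O.
\]
Passing to the limit in \eqref{eq:shift}, the limiting variables satisfy $\E[f\exp(y\cdot\se-\frac12y^\top P_\tau y)]=\E[f]$ for all such $f$ and $y$. This identifies the conditional Laplace transform of $\se$, and proves the claim. Part (iii) follows.

\textbf{Step 4.} Take $\mathsf d=\sqrt\ell(\gamma^B-\hg_t)$. Then $\se-\mathsf d=\sqrt\ell(\theta_t-\gamma^B)$ is bounded in every $L^p$ by \eqref{eq:Bmom}, and has conditional mean zero given $\cY_t$. Hence
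\[
\E\Big[(\se-\mathsf d)\cdot\frac{\mathsf d}{1+|\mathsf d|}\Big]=0,
\]
and the same holds for any joint limit. In the limit, $\se$ is integrable because $P_\tau$ is bounded, and $\E[\se\,|\,\mathsf d]=0$ by the claim. Thus the limit satisfies $\E[|\mathsf d|^2/(1+|\mathsf d|)]=0$. So $\mathsf d\to0$ in probability, which is the first half of (i). The first half of (ii) follows from (iii) and \eqref{eq:Bmom}.

\textbf{Step 5.} Proposition~\ref{prop:frozen}(ii) gives $\|\pi^\theta_t-\pi_t(\theta_t)\|_2\le C/\ell$. By Taylor's formula and \eqref{eq:Bmom},
\[
\pi^\theta_t=\pi_t(\gamma^B)+\nabla\pi_t(\gamma^B)(\theta_t-\gamma^B)+O_{L^2}(1/\ell).
\]
The field $\pi_t(\cdot)$ is $\cY_t$-measurable, so conditioning gives $x^B=\pi_t(\gamma^B)+O_{L^2}(1/\ell)$. By \eqref{eq:slave}, $\hat x_t=\pi_t(\hg_t)+O_\P(1/\ell)$. This completes (i).

It also shows that $\sqrt\ell(\pi^\theta_t-x^B)$ is uniformly square integrable and equals $\nabla\pi_t(\gamma^B)\se+o_\P(1)$. The claim, with $\mathsf d=\nabla\pi_t(\gamma^B)$, now gives
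\[
\ell\,\E|\pi^\theta_t-x^B|^2=\E\tr\big(\nabla\pi_t(\theta_t)^\top\nabla\pi_t(\theta_t)P_\tau\big)+o(1).
\]
Condition on $\cG_1$. Freezing the parameter at $\theta_t$ on $[t-\sqrt\ell,t]$ changes the law by $o_\P(1)$ in total variation, by \eqref{eq:ent}. Proposition~\ref{prop:frozen}(iii) then replaces the product of gradients by $J(\vartheta_\tau)$, which completes (ii).
\end{proof}

\section{Concluding remarks}\label{sec:end}

\begin{remark}
The two Wilks constants have a simple explanation. The value function always has curvature $\ell P^{-1}$. Observation noise contributes $P/2$ to the variance of the rescaled error, and a Brownian parameter matched to the penalty contributes another $P/2$.
\end{remark}

\begin{remark}
It is suggested in \cite{Allan} that a parameter depending on the past of $(X,Y)$ can be learned like a deterministic one. Theorem~\ref{thm:learn} proves this at the level of rates. Theorems~\ref{thm:KB} and \ref{thm:bayes} are proved only for parameters that do not react to $(X,Y)$.
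\end{remark}

\begin{remark}
Our results concern the exact minimizer, and do not establish convergence of the local numerical scheme of \cite{Allan}. We have not treated families whose Fisher information degenerates, nor adaptation to an unknown H\"older exponent. In Theorem~\ref{thm:bayes} the horizon $\ell^2$ is known, while the drift and volatility of the parameter are not.
\end{remark}

\appendix
\section{Filter estimates}

\subsection{Preliminary bounds}

Let $U_{s,r}(a)$ be the fundamental matrix of the Zakai equation with constant parameter $a$, and let $\Phi^a_{s,r}$ be the induced flow on the simplex. Fix $q\ge1$. For $s\le t\le s+2$ put
\[
\Up_{s,t}=\exp\Big(C+C\sup_{r\in[s,t]}|Y_r-Y_s|\Big)+\sup_{r\in[s,t]}\|U_{s,r}\|_{C^q}.
\]
The derivatives of $U$ in $a$ solve a linear system of stochastic equations with bounded coefficients, and $Y$ is a Brownian motion with bounded drift. The Burkholder--Davis--Gundy, Gronwall and Sobolev inequalities therefore give $\E[\Up_{s,t}^p|\cF_s]\le C$ for every $p$.

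Represent $U$ as an average over trajectories of the chain, and keep only those with fewer than $m$ jumps. By irreducibility, for $r\in[s,t]$ and all $a$,
\[
U^{ii}_{s,r}\ge\Up_{s,t}^{-1},\qquad\text{and}\qquad U^{ij}_{s,r}\ge\Up_{s,t}^{-1}\quad\text{for all }i,j\text{ if }r\ge s+1.
\]
Consequently,
\begin{equation}\label{eq:lower}
\pi^i_u(a)\ge\big(m\Up_{(r-1)^+,r+1}\big)^{-2}\qquad\text{for }u\in[r,r+1].
\end{equation}

Consider $n$ consecutive unit intervals $[r_j,r_j+1]$. Let $\Up_j$ be the variable attached either to $[r_j,r_j+1]$ or to $[(r_j-1)^+,r_j+1]$. Then
\begin{equation}\label{eq:prod}
\Big\|\prod_{j=1}^n\big(1-e^{-C\Up_j^2}\big)\Big\|_p\le C'e^{-cn}.
\end{equation}
Indeed, keep every second factor and condition successively. By Markov's inequality each has conditional mean at most $1-c$, and all factors lie in $[0,1]$. Since $\Up^{-2}\ge e^{-\Up^2}$, the same bound holds for the factors $1-\Up_j^{-2}$.

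Over a time of at most $2$, the flow $\Phi^a$ has Lipschitz constant at most $C\Up^2$. Over a time in $[1,2]$ this remains true with $d_H$ as the metric on the image. Each further unit of time contracts $d_H$ by $1-\Up^{-2}$, by \eqref{eq:birk}. So \eqref{eq:prod} gives
\begin{equation}\label{eq:forget}
\Big\|\sup_a\operatorname{Lip}(\Phi^a_{s,t})\Big\|_p\le Ce^{-c(t-s)}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:frozen}}

\begin{proof}
\textbf{Step 1.} Let $\eta^i_t=\log\pi^i_t$. We show by induction on $|\alpha|$ that $\sup_a|\partial^\alpha\eta_t|$ is tame. The case $\alpha=0$ is \eqref{eq:lower}, and the case $t\le2$ follows directly from the bounds on $U$. Otherwise, with $U=U_{t-1,t}$ and up to a term independent of $i$,
\[
\eta^i_t=\log\sum_j\exp\big(\log U^{ij}+\eta^j_{t-1}\big).
\]
Up to such a term again, $\partial^\alpha\eta^i_t=\sum_jp_{ij}\partial^\alpha\eta^j_{t-1}+\mathsf r^i_t$, where
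\[
p_{ij}=\frac{U^{ij}\pi^j_{t-1}}{\sum_lU^{il}\pi^l_{t-1}}\ge\Up_{t-1,t}^{-2}\,\pi^j_{t-1}.
\]
The remainder $\mathsf r_t$ is a polynomial in the $p_{ij}$, the derivatives of $\log U^{ij}$, and derivatives of $\eta_{t-1}$ of lower order. Its supremum over $a$ is tame by induction. Thus
\[
\osc\partial^\alpha\eta_t\le(1-\Up_{t-1,t}^{-2})\osc\partial^\alpha\eta_{t-1}+2\sup_a|\mathsf r_t|.
\]
By iteration and \eqref{eq:prod}, the oscillation is tame, uniformly in $a$. Differentiating $\sum_ie^{\eta^i_t}=1$ expresses $\sum_i\pi^i_t\partial^\alpha\eta^i_t$ through lower derivatives. Hence $\partial^\alpha\eta_t$ itself is tame, which proves (i).

\textbf{Step 2.} Put $r_j=(t-j)^+$, $a=\theta'_t$ and $a_j=\theta'_{r_j}$. The coefficients of \eqref{eq:wonham} are bounded and Lipschitz on $\overline S^m\times\Theta$. The usual stability estimate for stochastic equations gives
\[
\big\|\pi^{\theta'}_{r_j}-\Phi^{a_{j+1}}_{r_{j+1},r_j}(\pi^{\theta'}_{r_{j+1}})\big\|_{2p}\le C\omega^{\theta'}_{2p}(t,j+1).
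\]
Replacing $a_{j+1}$ by $a$ costs at most $C\Up^C|a_{j+1}-a|$, pathwise. Now write $\pi^{\theta'}_t-\pi_t(a)$ as the telescoping sum of these one-step errors and the initial error, each transported to time $t$ by $\Phi^a$. Part (ii) follows from \eqref{eq:forget} and H\"older's inequality.

\textbf{Step 3.} Let $F^{(u)}_r$ be the statistic computed from filters restarted from $\bar x$ at time $r-u$. By \eqref{eq:forget}, the restarted and original filters differ by $O_{L^p}(e^{-cu})$ in $C^0$. By (i), both are tame in every $C^q$. Interpolation between these norms gives
\[
\|F_r-F_r^{(u)}\|_p\le Ce^{-cu}\quad\text{in every model.}
\]
Let $\nu(b)$ be the invariant law of $A(b)$, and put $f^i_u=\E^b[F_u|X_0=e_i]$, where $e_i$ is the $i$th basis vector. Applying the last bound to the stationary chain shows that $f_u\cdot\nu(b)$ converges exponentially fast to a limit $\bar F(b)$.

For $\cF_s$-measurable $b$, let $\E^b_s$ denote conditional expectation given $\cF_s$ in the model whose parameter is switched to $b$ after time $s$. That model is obtained by a Girsanov change of the rates and the drift. With $u=(r-s)/2$ we have $\E^b_sF^{(u)}_r=f_u\cdot e^{uA(b)}X_s$. Since $A(b)$ is uniformly irreducible,
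\begin{equation}\label{eq:mix}
\|\E^b_sF_r-\bar F(b)\|_p\le Ce^{-c(r-s)}.
\end{equation}
This gives the first estimate in (iii).

\textbf{Step 4.} The second estimate is trivial if $s'-s\le1$. Otherwise, divide $[s,s']$ at points $s_j$ into $n\le s'-s+1$ intervals of length at most one. Put
\[
\mathsf u_j=\E^b_{s_j}\int_s^{s'}\psi_r(F_r-\bar F(b))\,dr,\qquad d_j=\mathsf u_{j+1}-\mathsf u_j.
\]
Then $\mathsf u_n$ is the integral to be bounded. By \eqref{eq:mix}, $\mathsf u_0$ and the $d_j$ are tame.

Let $\cZ_j$ be the density that changes the parameter to $b$ on $(s_j,s_{j+1}]$. It is a stochastic exponential against $B$ and the compensated jumps of $X$. Its integrands are $O(|\theta_r-b|)$, because the nonzero rates are bounded below. Thus $\cZ_j$ is tame, and $\|\cZ_j-1\|_{3p/2}\le C\sup_r\|\theta_r-b\|_{2p}$. The tower property in the switched model gives $\E[\cZ_jd_j|\cF_{s_j}]=0$. Therefore
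\[
\big\|\E[d_j|\cF_{s_j}]\big\|_p\le\|(1-\cZ_j)d_j\|_p\le C\sup_r\|\theta_r-b\|_{2p}.
\]
By Burkholder's inequality, $\sum_j(d_j-\E[d_j|\cF_{s_j}])$ has $L^p$ norm at most $C\sqrt n$. This proves the estimate. Finally, take $\theta\equiv b'$ and $\psi=1$, divide by $s'-s$, and let $s'\to\infty$. We obtain $|\bar F(b')-\bar F(b)|\le C|b'-b|$.
\end{proof}

\subsection{Proofs of the remaining statements}

\begin{proof}[Proof of Lemma~\ref{lem:compare}(ii)]
Let $\Up=\Up_{(r-1)^+,r+1}$. By \eqref{eq:lower}, on $[r,r+1]$ the rates $Q_{ij}$ in \eqref{eq:w} lie in $[c\Up^{-2},C\Up^2]$ whenever $A_{ij}>0$, whatever the path $\gamma$. By irreducibility, all entries of $\mathsf P_{r,r+1}$ are at least $e^{-C\Up^2}$. This matrix fixes the constant vectors, so \eqref{eq:birk} and \eqref{eq:maxp} give
\[
\Delta_{r+1}\le\min\big\{C\Up^2,\ (1-e^{-C\Up^2})\Delta_r\big\}+2\int_r^{r+1}G|\dg|.
\]
Iterate over the $\lfloor\ell\rfloor$ unit intervals preceding $s$, using the first alternative on the earliest one. By \eqref{eq:prod}, its contribution is a tame multiple of $\ell^{-1}$. By \eqref{eq:prod} and the Cauchy--Schwarz inequality, the integrals contribute a tame multiple of $\|\dg\|_{L^2[s-\ell,s]}$.
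\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ident}]
\textbf{Step 1.} Let $\mathbb Q^a_T(x)$ be the law of $Y$ on $[0,T]$ for the constant parameter $a$ and initial law $x$. It is affine in $x$. We work under $\P^b$ with initial law $\bar x$.

Taking expectations in the Wonham equation for $\pi(a)$ gives $\frac d{dr}\E\pi_r(a)=A(a)\E\pi_r(a)+\mathsf f_r$. The entries of $\mathsf f_r$ sum to zero, and $|\mathsf f_r|\le C\|z_r(a)-z_r(b)\|_2$. Hence $\limsup_r|\E\pi_r(a)-\nu(a)|\le C\sqrt{K(b,a)}$. Moreover,
\[
\E\operatorname{Ent}\big(\mathbb Q^b_T(\pi_r(b))\,\big|\,\mathbb Q^a_T(\pi_r(a))\big)=\frac12\E\int_r^{r+T}|z_u(a)-z_u(b)|^2du\longrightarrow TK(b,a).
\]
By Pinsker's inequality and averaging,
\begin{equation}\label{eq:TV}
\big\|\mathbb Q^b_T(\nu(b))-\mathbb Q^a_T(\nu(a))\big\|_{TV}\le C_T\sqrt{K(b,a)}.
\end{equation}

\textbf{Step 2.} For a compactly supported step function $\lambda$, let $f_\lambda(a)$ be the stationary expectation of $\exp(\mathrm i\int\lambda_r\cdot h(a)^\top X_r\,dr)$. It is smooth in $a$, being a product of matrix exponentials applied to $\nu(a)$. It differs from the characteristic functional of $Y$ only by the factor $e^{-\frac12\int|\lambda|^2}$. So \eqref{eq:TV} gives $|f_\lambda(a)-f_\lambda(b)|\le C_\lambda\sqrt{K(b,a)}$.

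Suppose that Assumption~\ref{ass:ident} fails. Then there are $a_n\ne b_n$ with $K(b_n,a_n)=o(|a_n-b_n|^2)$. We may assume that $a_n\to a$, $b_n\to b$ and $(a_n-b_n)/|a_n-b_n|\to w$. Either $a\ne b$ and $f_\lambda(a)=f_\lambda(b)$ for all $\lambda$, or $a=b$ and $\partial_wf_\lambda(b)=0$ for all $\lambda$. Let $\lambda$ concentrate at times $0$ and $u$, with masses $y$ and $y'$. Then $f_\lambda$ converges in $C^1$ to
\[
f=\sum_{i,j}e^{\mathrm iy'\cdot h_i}\,(e^{uA})_{ij}\,\nu_j\,e^{\mathrm iy\cdot h_j},
\]
which inherits the same alternative.

In the first case, $(h^\top X_0,h^\top X_u)$ has the same stationary law under $a$ and $b$, for every $u$. The rows of $h$ are distinct and $\nu>0$, so the two models agree up to relabelling. This is a contradiction.

In the second case, taking $y'=0$ gives
\[
\sum_j\big(\partial_w\nu_j+\mathrm i\nu_j\,y\cdot\partial_wh_j\big)e^{\mathrm iy\cdot h_j}=0\quad\text{for all }y.
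\]
Exponentials with distinct frequencies are linearly independent over the polynomials, so $\partial_w\nu=0$ and $\partial_wh=0$. Taking general $y'$ then gives $\partial_we^{uA}=0$ for all $u$, and so $\partial_wA=0$. This contradicts the immersion property.
\end{proof}

\end{document}
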